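\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks[1]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title{A summation formula for Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the summation formula of de Gier and Wheeler from Macdonald polynomials to the six-parameter Koornwinder polynomials, and to all open boundary ASEP polynomials. The formula builds the indexing partition column by column, using only the finite Hecke algebra of type $C$, and its coefficients are those of type $A$. We also construct raising operators that add a column of any length to a Koornwinder polynomial, answering a question of Kirillov and Noumi. The terms of highest degree give the connection between their operators and the formula of de Gier and Wheeler.
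\end{abstract}

\maketitle

\section{Introduction}

Koornwinder polynomials \cite{Koo} are orthogonal Laurent polynomials in $n$ variables that depend on six parameters $q,t,a,b,c,d$. They reduce to the Askey--Wilson polynomials when $n=1$, and they contain the Macdonald polynomials of all classical root systems. Let $W$ be the group that permutes and inverts $x_1,\dots,x_n$, let $m_\lambda$ be the sum of the monomials in the $W$-orbit of $x^\lambda$, and let $\tau_i$ be the shift $x_i \mapsto qx_i$.

\begin{defn}
For a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, the Koornwinder polynomial $K_\lambda(x;a,b,c,d)$ is the unique eigenfunction of
\begin{align*}
\sum_{i=1}^n\sum_{\epsilon=\pm1}
\frac{(1-ax_i^\epsilon)(1-bx_i^\epsilon)(1-cx_i^\epsilon)(1-dx_i^\epsilon)}{(1-x_i^{2\epsilon})(1-qx_i^{2\epsilon})}
\prod_{j\neq i}\frac{(1-tx_i^\epsilon x_j)(1-tx_i^\epsilon/x_j)}{(1-x_i^\epsilon x_j)(1-x_i^\epsilon/x_j)}
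(\tau_i^\epsilon-1)
\end{align*}
of the form $m_\lambda+\sum_{\mu<\lambda}c_{\lambda,\mu}m_\mu$. Here $\mu\leq\lambda$ means that $\mu_1+\dots+\mu_i\leq\lambda_1+\dots+\lambda_i$ for all $i$.
\end{defn}

The part of $K_\lambda$ of highest degree is the Macdonald polynomial $P_\lambda$ \cite{vD}, which can be built one column at a time in two ways. Kirillov and Noumi \cite{KN} used raising operators. De Gier and Wheeler \cite{dGW}, starting from the matrix product formula of \cite{CdGW}, used nested sums of Hecke operators with factorized coefficients. The latter recursion has since been refined by multiline queues \cite{CMW1} and extended to interpolation polynomials \cite{BDW}.

For Koornwinder polynomials there are binomial and branching formulas \cite{Ok,vDE}, a difference-integral representation \cite{Rains2}, and alcove walk formulas \cite{RY,OS}, which Colmenarejo, Gagnon and Ram \cite{CGR} recently compressed to sums over set-valued tableaux. Constructions by columns seem to be known only in special cases. Rains \cite{Rains1,Rains2} adds a column of full length $n$. Corteel, Mandelshtam and Williams \cite{CMW2} treat partitions with one column. Mandelshtam and Valencia-Porras \cite{MVP} allow any partition, at $q=x_i=1$, $t=0$ and special boundary parameters. Kirillov and Noumi asked for a Koornwinder analogue of their operators; see Sahi \cite{Sahi2}, who solved the case $n=1$.

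In this article we carry both type $A$ constructions over to Koornwinder polynomials, for every partition and with all six parameters free. Our summation formula also covers the non-symmetric polynomials that describe the multi-species asymmetric simple exclusion process (ASEP) with open boundaries \cite{CGdGW}.

\section{Notation}

\subsection{Partitions and coefficients}

Partitions have $n$ parts, some of which may be zero. We write $\ell(\lambda)$ for the number of non-zero parts, $|\lambda|$ for their sum and $\lambda'$ for the conjugate. Deleting the first $i$ columns of $\lambda$ gives the partition $\lambda^{(i)}$, with parts $\max(\lambda_j-i,0)$. If $\lambda_j=p>0$ we put
\begin{align*}
j^*=\lambda'_p+\lambda'_{p+1}+1-j,
\end{align*}
so that $j\mapsto j^*$ reverses each block of equal parts.

Let $\nu$ be a rearrangement of $\lambda^{(1)}$. We set $C(\lambda,\nu)=0$ if $0<\lambda_l\leq\nu_l$ for some $l$, and otherwise
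\begin{align}
\label{coeff}
C(\lambda,\nu)=\prod_{j\geq1}\left(q^{j\mathsf a_j}\prod_{l=1}^{\mathsf b_j}\frac{1-t^l}{1-q^jt^{\lambda'_1-\lambda'_{j+1}+l}}\right),
\qquad
\begin{array}{l}
\mathsf a_j=\#\{l:\lambda_l=0,\ \nu_l=j\},\\[2pt]
\mathsf b_j=\#\{l:\lambda_l=j+1,\ \nu_l<j\}.
\end{array}
\end{align}
These are the coefficients of \cite{dGW}, with the parts relabelled after each column is removed.

\subsection{Signed permutations}

The group $W$ is generated by the transpositions $s_1,\dots,s_{n-1}$ and by $s_n:x_n\mapsto1/x_n$, and it acts on $\mathbb Z^n$ by signed permutations. We denote by $W_\lambda$ the set of shortest coset representatives modulo the stabilizer of $\lambda$, and we put $S_\lambda=W_\lambda\cap S_n$. The subgroup generated by $s_{k+1},\dots,s_n$ is written $W^{(k)}$. We also need the reflection $s_0:x_1\mapsto q/x_1$.

\subsection{Hecke algebra}

Let $\cR=\mathbb Q(q,t,a,b,c,d)[x_1^{\pm1},\dots,x_n^{\pm1}]$. Put $t_0=-cd/q$, $t_n=-ab$, $t_i=t$ for $0<i<n$, and
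\begin{align*}
\phi(x)=\frac{(x-c)(x-d)}{x},\qquad
\phi_k=\phi_k(c,d)=\prod_{j=1}^k\phi(x_j),\qquad
\partial=\frac{1}{x_1-q/x_1}(1-s_0).
\end{align*}
Noumi's operators \cite{Noumi} on $\cR$ are
\begin{align*}
T_0=t_0-\phi(x_1)\partial,\qquad
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i),\qquad
T_n=t_n-\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}(1-s_n).
\end{align*}
They satisfy $(T_j-t_j)(T_j+1)=0$ and the braid relations of affine type $C_n$, so $T_w$ is defined for $w\in W$ by any reduced word. A function is $s_j$-invariant exactly when $T_j$ acts on it by $t_j$. For $1\leq i\leq k\leq n$ we define
\begin{align*}
A_i=T_i\cdots T_{k-1},\qquad B_i=T_{k-1}\cdots T_i,\qquad
U_k=T_k\cdots T_{n-1}T_nT_{n-1}\cdots T_k,\qquad
N_i^{(k)}=B_i^{-1}U_kB_i.
\end{align*}
For $\ell(\lambda)\leq k\leq n$ and a scalar $u$, let
\begin{align}
\label{R}
R_\lambda^{(k)}(u)=\prod_{j=1}^{\ell(\lambda)}\left(1+uq^{\lambda_j}t^{k-j^*}N_j^{(k)}\right).
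\end{align}
In all products of operators the index increases from left to right.

The Jucys--Murphy element $U_k$ commutes with $T_{k+1},\dots,T_n$. By the seminormal form \cite{AK}, its restriction to $W^{(k)}$-invariant functions satisfies a cubic equation with roots
\begin{align}
\label{roots}
\upsilon_1=t_nt^{2(n-k)},\qquad \upsilon_2=-t^{n-k},\qquad \upsilon_3=t_nt^{n-k-1}.
\end{align}
On such functions the factors of \eqref{R} therefore have the explicit inverses
\begin{align}
\label{inverse}
\left(1+uN_j^{(k)}\right)^{-1}
=B_j^{-1}\,\frac{1+u(e_1-U_k)+u^2(e_2-e_1U_k+U_k^2)}{(1+u\upsilon_1)(1+u\upsilon_2)(1+u\upsilon_3)}\,B_j,
\end{align}
where $e_1,e_2$ are the elementary symmetric functions of $\upsilon_1,\upsilon_2,\upsilon_3$.

\subsection{Non-symmetric polynomials}

Put $\kappa=t_0t_nt^{2n-2}$ and
\begin{align*}
Y_i=t^{i-1}U_iT_{i-1}\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1},\qquad
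Z=\sum_{i=1}^n\left(Y_i+\kappa Y_i^{-1}\right).
\end{align*}
We use the following standard facts \cite{Noumi,Sahi1,Stokman}.
\begin{enumerate}
\item[(K1)] The Hecke relations imply that the $Y_i$ commute, that $T_iY_{i+1}T_i=tY_i$, that $Y_i$ commutes with $T_j$ for $j\neq0,i-1,i$, and that $Z$ commutes with $T_0,\dots,T_n$.
\item[(K2)] The space $\cR$ has a basis $\{E_\mu\}_{\mu\in\mathbb Z^n}$ with $Y_iE_\mu=y_i(\mu)E_\mu$. It is unitriangular with respect to the monomials, in an order that compares orbits by dominance and in which $x^\lambda$ is the largest monomial of its orbit. For a partition, $y_i(\lambda)=t_0t_nq^{\lambda_i}t^{2n-i-1}$. If $1\leq j\leq n$ and $s_j\mu\neq\mu$ then $y(s_j\mu)=s_jy(\mu)$, where $s_n$ acts by $y_n\mapsto\kappa/y_n$.
\item[(K3)] Let $1\leq j\leq n$. If $s_j\mu=\mu$ then $T_jE_\mu=t_jE_\mu$. Otherwise $T_jE_\mu$ is a combination of $E_\mu$ and $E_{s_j\mu}$ in which the latter has non-zero coefficient.
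\item[(K4)] The span $V_\lambda$ of $\{E_\mu\}_{\mu\in W\lambda}$ is the eigenspace of $Z$ for the eigenvalue
\begin{align}
\label{eig}
z_\lambda=\sum_{i=1}^n\left(q^{-\lambda_i}t^{i-1}+t_0t_nq^{\lambda_i}t^{2n-i-1}\right),
\end{align}
and its $W$-invariant elements are the multiples of $K_\lambda$.
\end{enumerate}
For $\mu\in W\lambda$, the \emph{open boundary ASEP polynomial} $F_\mu$ is the element of $V_\lambda$ in which $x^\mu$ has coefficient $1$ and no other monomial of the orbit occurs. The action of the generators on these leading monomials gives
\begin{align}
\label{action}
T_iF_\mu=F_{s_i\mu}\ \ (\mu_i>\mu_{i+1}),\qquad
T_nF_\mu=F_{s_n\mu}\ \ (\mu_n>0),\qquad
T_0F_\mu=q^{\mu_1}F_{(-\mu_1,\mu_2,\dots,\mu_n)}\ \ (\mu_1<0),
\end{align}
and $T_jF_\mu=t_jF_\mu$ when the corresponding inequality is an equality. Hence $F_{w\lambda}=T_wF_\lambda$ for $w\in W_\lambda$, and $K_\lambda=\sum_{\mu\in W\lambda}F_\mu$.

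The type $A$ counterparts are the homogeneous polynomials $f_\mu$ of \cite{CdGW}, which form a basis of the polynomial ring. The only monomial of the orbit $S_n\mu$ in $f_\mu$ is $x^\mu$, with coefficient $1$, and $P_\lambda=\sum_{\mu\in S_n\lambda}f_\mu$. The span $V_\lambda^A$ of $\{f_\mu\}_{\mu\in S_n\lambda}$ is also the span of the corresponding non-symmetric Macdonald polynomials. Symmetric functions of the Cherednik operators
\begin{align*}
Y_i^A=t^{i-1}T_i\cdots T_{n-1}\pi T_1^{-1}\cdots T_{i-1}^{-1},\qquad (\pi f)(x)=f(qx_n,x_1,\dots,x_{n-1}),
\end{align*}
act on it by evaluation at $(q^{\lambda_i}t^{n-i})_{1\leq i\leq n}$. From \cite[Section 4]{dGW} we take the recursion
\begin{align}
\label{typeA}
f_\lambda=x_1\cdots x_{\ell(\lambda)}\sum_{\nu\in S_n\lambda^{(1)}}C(\lambda,\nu)f_\nu,
\end{align}
valid for every partition $\lambda$. Its iteration is the main theorem of that paper.

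\section{Main formula}

\begin{thm}
\label{thm:sum}
Let $\lambda$ be a partition with $\lambda_1=r\geq1$, and write $\ell_i=\ell(\lambda^{(i)})$. Define
\begin{align}
\label{h}
h_\lambda=\prod_{i=1}^{r-1}\left(\sum_{\sigma\in S_{\lambda^{(i)}}}
C\big(\lambda^{(i-1)},\sigma\lambda^{(i)}\big)\,T_\sigma\circ\Theta_i\circ\phi_{\ell_i}(q^ic,q^id)\circ\right)1,
\qquad
\Theta_i=R^{(n)}_{\lambda^{(i)}}(1)\,R^{(\ell_i)}_{\lambda^{(i)}}(q^{2i-1}cd)^{-1}.
\end{align}
Then the Koornwinder polynomial is given by
\begin{align}
\label{main}
K_\lambda(x;a,b,c,d)=\frac1{\Delta_\lambda}\sum_{w\in W_\lambda}T_w\circ\phi_{\ell_0}(c,d)\,h_\lambda,
\qquad
\Delta_\lambda=\prod_{j=1}^{\ell_0}\left(1-abcd\,q^{\lambda_j-1}t^{2n-\ell_0-j}\right),
\end{align}
and the open boundary ASEP polynomials by
\begin{align}
\label{mainF}
F_{w\lambda}=T_w\circ R_\lambda^{(\ell_0)}(cd/q)^{-1}\circ\phi_{\ell_0}(c,d)\,h_\lambda,\qquad w\in W_\lambda.
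\end{align}
\end{thm}

Every inverse in Theorem \ref{thm:sum} acts on a function to which \eqref{inverse} applies. Thus the formula involves only $T_1,\dots,T_n$ and multiplication operators. Apart from powers of $t$, the denominator of each coefficient consists of at most four binomials for each box of $\lambda$, whatever the value of $n$. Examples are worked out in the Appendix.

Our second result replaces the sums in \eqref{h} by an operator that does not depend on $\lambda$. From now on a tilde means that $(c,d)$ is replaced by $(qc,qd)$.

\begin{thm}
\label{thm:raise}
Let $1\leq k\leq n$ and $\omega=(1^k,0^{n-k})$. Define
\begin{align*}
\mathcal B_k=\sum_{w\in W_\omega}T_w\circ\phi_k(c,d)\circ\prod_{i=1}^kg(\wt Y_i),
\qquad
g(y)=\left(1-\frac{y}{abcd\,q\,t^{2n-k-2}}\right)\left(1-\frac{ab\,t^{n-1}}{y}\right)\left(1-\frac{t^n}{y}\right).
\end{align*}
For every partition $\lambda$ with $\ell(\lambda)\leq k$,
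\begin{align}
\label{raise}
\mathcal B_k\,K_\lambda(x;a,b,qc,qd)
=\Delta_{\lambda+\omega}\prod_{i=1}^kg\big(abcd\,q^{\lambda_i+1}t^{2n-i-1}\big)\;K_{\lambda+\omega}(x;a,b,c,d).
\end{align}
\end{thm}

The constant in \eqref{raise} is non-zero, so every $K_\lambda$ is obtained from $1$ by $\lambda_1$ raising operators. These operators shift the parameters, as do the Rodrigues formula for Askey--Wilson polynomials, the operator of Rains for $k=n$ \cite{Rains1,Rains2}, and the rank one non-symmetric shift operators of \cite{vHS}. The new point is that such a shift also works for columns shorter than $n$. This is the content of Lemma \ref{lem:column}.

\section{Proof}

We first show that the terms of highest degree reduce to type $A$. We then split $\cR$ according to its behaviour at the left boundary, and use this splitting to remove a column. Both theorems follow from these two steps.

\subsection{Terms of highest degree}

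For $F\in V_\lambda$, let $\overline F$ be its homogeneous component of degree $|\lambda|$. All monomials $x^\nu$ of $F$ have $\sum_i|\nu_i|\leq|\lambda|$, so $\overline F$ is a polynomial. The next lemma is the non-symmetric form of the limit in \cite{vD}.

\begin{lem}
\label{lem:top}
For $F\in V_\lambda$ we have $\overline{Y_iF}=t_0t_nt^{n-1}Y_i^A\,\overline F$. Moreover $\overline{F_\mu}=f_\mu$ if $\mu\in S_n\lambda$, and $\overline{F_\mu}=0$ if $\mu$ has a negative entry.
\end{lem}

\begin{proof}
Write $T_j=\chi_js_j+(t_j-\chi_j)$. The rational function $\chi_j$ tends to $t_j$ when its argument tends to infinity, the argument being $1/x_1$, $x_j/x_{j+1}$ or $x_n$ for $j=0$, $0<j<n$ or $j=n$. Evaluate $T_nT_{n-1}\cdots T_0F$ at $\xi x$ and let $\xi\to\infty$, expanding the generators from the left. Following the terms $\chi_js_j$, the generator $T_j$ with $j<n$ is evaluated at
\begin{align*}
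(\xi x_1,\dots,\xi x_j,1/(\xi x_n),\xi x_{j+1},\dots,\xi x_{n-1}).
\end{align*}
Hence $\chi_j\to t_j$ at every step. All the functions involved lie in $V_\lambda$ and are $O(\xi^{|\lambda|})$ at these points, so the terms $t_j-\chi_j$ do not contribute. This gives $\overline{T_n\cdots T_0F}=t_0t_nt^{n-1}\pi\overline F$. Since $T_1,\dots,T_{n-1}$ preserve degree, the first claim follows.

Substituting $t_0t_nt^{n-1}Y_i^A$ for $Y_i$ in $Z$ gives an operator that acts on $V_\nu^A$ by $z_\nu$. These eigenvalues are distinct, so $\overline F\in V_\lambda^A$. An element of $V_\lambda^A$ is determined by its coefficients of $x^\nu$ for $\nu\in S_n\lambda$, which proves the second claim.
\end{proof}

Reversing the word that defines $Y_i$ gives
\begin{align*}
Y_i^*=t^{i-1}T_{i-1}^{-1}\cdots T_1^{-1}T_0T_1\cdots T_{i-1}U_i.
\end{align*}
The Hecke relations are invariant under reversal, so (K1) also holds for these operators. For a partition $\lambda$, \eqref{action} shows that
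\begin{align}
\label{Ystar}
Y_i^*F_\lambda=q^{-\lambda_i}t^{i^*-1}F_\lambda\quad(\lambda_i>0),\qquad
Y_i^*F_\lambda=t_0t_nt^{2n-i-1}F_\lambda\quad(\lambda_i=0).
\end{align}
The central element $\sum_i(Y_i^*+\kappa/Y_i^*)$ therefore acts by $z_\lambda$ on $F_\lambda$, and so on all of $V_\lambda$. Hence it equals $Z$.

\subsection{The left boundary}

Fix $1\leq k\leq n$. Write $A=A_1$, $B=B_1$, $[k]=\{1,\dots,k\}$ and $x_S=\prod_{j\in S}x_j$. Let $H_k$ be the algebra generated by $T_1,\dots,T_{k-1}$; it commutes with $x_{[k]}$ and $\phi_k$. The relation $T_ix_iT_i=tx_{i+1}$ gives
\begin{gather}
\label{x1}
x_k=t^{i-k}B_ix_iA_i,\qquad Ax_k^{-1}=t^{k-1}x_1^{-1}B^{-1},\qquad Ax_{[k-1]}=t^{k-1}x_2\cdots x_kB^{-1},
\\
\label{x2}
B^{-1}x_k^{-1}\in x_1^{-1}B^{-1}+\sum_{j=2}^kx_j^{-1}H_k,\qquad
Bx_1^{-1}\in x_k^{-1}B+\sum_{j=1}^{k-1}x_j^{-1}H_k.
\end{gather}
We have $t_0T_0^{-1}=1-\phi(x_1)\partial$, and for an $s_0$-invariant function $v$,
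\begin{align}
\label{T0}
T_0v=t_0v,\qquad T_0x_1^{-1}v=q^{-1}(x_1-c-d)v,\qquad t_0T_0^{-1}x_1v=(c+d-cd/x_1)v.
\end{align}

Put $\cP_0=\cR$ and
\begin{align*}
\cP_k=\{v\in\cR:\partial H_kv=0\}.
\end{align*}
This space does not depend on $a,b,c,d$. It is stable under $H_k$, and under $x_j^{\pm1}$ for $j>k$. Let $H'$ be generated by $T_2,\dots,T_{k-1}$, so that it commutes with $\partial$. Then $H_k=\bigoplus_{j\leq k}H'T_1\cdots T_{j-1}$, and $t^{k-1}B^{-1}-A$ lies in the summands with $j<k$. Hence for $v\in\cP_{k-1}$,
\begin{align}
\label{test}
v\in\cP_k\iff\partial Av=0\iff\partial B^{-1}v=0.
\end{align}
Combining \eqref{x1}--\eqref{T0}, we find for $v\in\cP_k$ that
\begin{align}
\label{T0top}
t^{k-1}A^{-1}(t_0T_0^{-1})x_{[k]}v\ \in\ x_{[k-1]}(c+d-cd/x_k)Bv+\sum_{j<k}x_{[k-1]}x_j^{-1}\cP_k.
\end{align}

Following Dipper and James \cite{DJ}, we set
\begin{align*}
\cE_k(u)=\prod_{i=1}^k(1+uM_i),\qquad M_i=t^{i-1}(T_{i-1}\cdots T_1T_0T_1\cdots T_{i-1})^{-1}.
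\end{align*}
The $M_i$ commute with each other, and their symmetric functions commute with $T_0,\dots,T_{k-1}$. Thus $\cE_k(u)$ commutes with every $T_j$ other than $T_k$. Since $(T_0-t_0)(1+M_1)=0$, the image of $\cE_k(1)$ lies in $\cP_k$.

\begin{lem}
\label{lem:split}
We have $\cP_{k-1}=\cP_k\oplus x_k^{-1}\cP_k=\cP_k\oplus x_k\cP_k$, and hence $\cR=\bigoplus_{S\subseteq[k]}x_S\cP_k$. For $v\in\cP_k$,
\begin{align*}
\cE_k(-t_0)\,x_{[k]}v=\phi_kv,\qquad \cE_k(-t_0)\,x_Sv=0\quad\text{for }S\subsetneq[k].
\end{align*}
\end{lem}

\begin{proof}
For $n\geq2$, the coefficient of $(c+d)^2$ in $T_0T_1T_0T_1=T_1T_0T_1T_0$ is the relation $\partial T_1\partial T_1=T_1\partial T_1\partial$. Let $v\in\cP_{k-1}$ and $2\leq j\leq k$, and put $v'=T_1\cdots T_{j-2}v\in\cP_{k-1}$. Using $T_{i+1}A=AT_i$,
\begin{align*}
\partial T_1\cdots T_{j-1}\,\partial Av=\partial T_1\partial Av'=T_1\partial A\,\partial v'=0.
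\end{align*}
Also $\partial^2=0$. So $\partial A$ maps $\cP_{k-1}$ to $\cP_k$, and its kernel is $\cP_k$ by \eqref{test}. By \eqref{x1}, its restriction to $x_k^{-1}\cP_k$ is the bijection $x_k^{-1}v\mapsto-q^{-1}t^{k-1}B^{-1}v$ onto $\cP_k$. This proves the first decomposition, and multiplying by $x_k$ proves the second.

The operator $\cE_k(-t_0)$ contains the factor $1-t_0M_1=\phi(x_1)\partial$, so it kills $x_S\cP_k$ when $1\notin S$. If $j\in S$ and $j+1\in[k]\setminus S$, then $T_jx_S\cP_k=x_{s_jS}\cP_k$. Since $\cE_k(-t_0)$ commutes with $H_k$, it kills $x_S\cP_k$ for every proper subset $S$. Finally $M_k=t^{k-1}A^{-1}T_0^{-1}B^{-1}$, so \eqref{T0top} gives
\begin{align*}
(1-t_0M_k)x_{[k]}v\ \in\ x_{[k-1]}\phi(x_k)v+\sum_{j<k}x_{[k-1]}x_j^{-1}\cP_k.
\end{align*}
Applying $\cE_{k-1}(-t_0)$ and using induction on $k$, we obtain $\phi_kv$.
\end{proof}

\begin{lem}
\label{lem:factor}
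Let $\lambda$ be a partition with $\ell(\lambda)\leq k$. Then
\begin{align*}
\cE_k(u)F_\lambda=\prod_{i=\ell(\lambda)+1}^k\left(1+ut^{i-k}/t_0\right)R_\lambda^{(k)}(u)F_\lambda,
\qquad
\overline{R_\lambda^{(k)}(u)F_\lambda}=f_\lambda.
\end{align*}
\end{lem}

\begin{proof}
Put
\begin{align*}
D_i^{(k)}=t^{k-1}N_i^{(k)}(Y_i^*)^{-1}=t^{k-i}B_i^{-1}A^{-1}T_0^{-1}T_1\cdots T_{i-1}.
\end{align*}
Then $B^{-1}M_kB=D_1^{(k)}$. For $k\geq2$ we have $B^{-1}T_0B=T_1^{-1}T_0T_1$ and $B^{-1}T_jB=T_{j+1}$ for $1\leq j\leq k-2$, so that $B^{-1}D_i^{(k-1)}B=D_{i+1}^{(k)}$. By induction on $k$,
\begin{align*}
\cE_k(u)=B^{-1}(1+uM_k)\cE_{k-1}(u)B=\prod_{i=1}^k\left(1+uD_i^{(k)}\right).
\end{align*}
The operator $Y_i^*$ commutes with $N_j^{(k)}$ for $j>i$, so on $F_\lambda$ it may be replaced by its eigenvalue \eqref{Ystar}. For $i>\ell(\lambda)$ we also have $N_i^{(k)}F_\lambda=t_nt^{2(n-k)}F_\lambda$. This proves the first formula.

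Now expand the product \eqref{R} acting on $F_\lambda$. When $N_i^{(k)}$ is reached, every $F_\nu$ that is present has $\nu_i=\lambda_i\geq|\nu_j|$ for $j>i$, and $\nu_j=0$ for $j>k$. By \eqref{action}, $U_kB_i$ moves the entry $\lambda_i$ to position $k$ and changes its sign, and $B_i^{-1}$ only rearranges the entries in positions $i,\dots,k$. So every term other than $F_\lambda$ has a negative entry, and Lemma \ref{lem:top} gives the second formula.
\end{proof}

\begin{lem}
\label{lem:unique}
If $h\in V_\lambda\cap\cP_n$ and $\overline h=0$, then $h=0$.
\end{lem}

\begin{proof}
The space of such $h$ is stable under $H_n$. By Lemma \ref{lem:top}, every $F_\nu$ that occurs in one of its elements has a negative entry. Suppose the space is non-zero. Among these $\nu$, choose one with the fewest negative entries, and subject to this with its first negative entry $\nu_j$ as far left as possible. Let $F_\nu$ occur in $h$. If $j>1$, then $F_{s_{j-1}\nu}$ occurs in $h$ or in $T_{j-1}h$. If $j=1$, then $F_{(-\nu_1,\nu_2,\dots,\nu_n)}$ occurs in $h$, because $h$ is $s_0$-invariant. Both cases contradict the choice of $\nu$.
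\end{proof}

\subsection{Removing a column}

Let $\cU_k$ be the space of $W^{(k)}$-invariant elements of $\cP_n$. It is stable under $H_k$ and does not depend on $a,b,c,d$. For $k<n$, a $W^{(k)}$-invariant function lies in $\cU_k$ as soon as it lies in $\cP_{k+1}$. As before, $\omega=(1^k,0^{n-k})$.

\begin{lem}
\label{lem:column}
Let $h\in\cU_k$ and $\ell(\lambda)\leq k$. Then $\phi_kh\in V_{\lambda+\omega}$ if and only if $h\in\wt V_\lambda$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction.} Put $Z_k=\sum_{i\leq k}(Y_i^*+\kappa/Y_i^*)$. Suppose $k<n$. If $v$ is $W^{(k)}$-invariant and $\partial T_1\cdots T_kv=0$, then $Y_j^*v=t_0t_nt^{2n-j-1}v$ for all $j>k$. This applies to $v=h$. It also applies to $v=x_{[k]}h$, because by \eqref{x1}
\begin{align*}
T_1\cdots T_kx_{[k]}h=t^kx_2\cdots x_{k+1}T_1^{-1}\cdots T_k^{-1}h.
\end{align*}
So on both functions $Z-Z_k$ acts as the sum $z_{>k}$ of the last $n-k$ terms of \eqref{eig}, which is the same for $\lambda$ and $\lambda+\omega$. For $k=n$ this is trivially true. Since $Z$ is central it preserves $\cU_k$, and hence so does $Z_k$.

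Let $\cL=\bigoplus_{S\subsetneq[k]}x_S\cP_k$. It is the kernel of $\cE_k(-t_0)$, so it is stable under $H_k$. We will prove that
\begin{align}
\label{goal}
qZ_kx_{[k]}h\equiv x_{[k]}\wt Z_kh\pmod{\cL}.
\end{align}
Applying $\cE_k(-t_0)$, which commutes with $Z$, then gives $Z\phi_kh=\phi_k(q^{-1}\wt Z_k+z_{>k})h$. Each of the first $k$ terms of $z_{\lambda+\omega}$ is $q^{-1}$ times the corresponding term of $\wt z_\lambda$. So $Z\phi_kh=z_{\lambda+\omega}\phi_kh$ if and only if $\wt Zh=\wt z_\lambda h$, which is the lemma.

\emph{Step 2: two traces.} For a linear map $\xi:\cP_k\to\cR$ that commutes with $H_{k-1}$, define
\begin{align*}
\Tr^+(\xi)=\sum_{i=1}^kt^{i-k}A_i\xi B_i,\qquad
\Tr^-(\xi)=\sum_{i=1}^kt^{k-i}B_i^{-1}\xi A_i^{-1}.
\end{align*}
By (K1), $Z_k=\Tr^+(Y_k^*)+\Tr^-(\kappa/Y_k^*)$, and this holds on all of $\cR$. The element $L=t^{1-k}BA$ commutes with $H_{k-1}$, and we claim that
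\begin{align}
\label{trace}
\Tr^-(\xi)=\Tr^+(L^{-1}\xi)=\Tr^+(\xi L^{-1}).
\end{align}
The terms $\xi_i$ of $\Tr^+(\xi)$ satisfy $T_i\xi_{i+1}T_i=t\xi_i$, and $\xi_i$ commutes with $T_j\in H_k$ for $j\neq i-1,i$. By the quadratic relation $\xi_i+\xi_{i+1}$ commutes with $T_i$, so $\Tr^+(\xi)$ commutes with $H_k$. Let $\Omega=T_{w_0}$ for the longest element $w_0$ of $S_k$. Then $\Omega^{-1}T_j\Omega=T_{k-j}$, and $\Omega^{-1}\xi\Omega=B^{-1}\xi B$ because $\Omega\in H_{k-1}B$. Conjugation by $\Omega$ therefore sends term $k+1-i$ of $\Tr^-(\xi)$ to
\begin{align*}
t^{i-1}T_{i-1}^{-1}\cdots T_1^{-1}B^{-1}\xi BT_1^{-1}\cdots T_{i-1}^{-1}=t^{i-k}A_iL^{-1}\xi B_i.
\end{align*}
The sum of these is $\Tr^+(L^{-1}\xi)$, which commutes with $\Omega$. This proves the first equality in \eqref{trace}. The same argument with all words reversed proves the second.

\emph{Step 3: the right boundary.} Put $m=n-k$. The operator $U_k$ commutes with $\partial$ (if $k>1$), with $H_{k-1}$ and with $x_1,\dots,x_{k-1}$, so it preserves $\cP_{k-1}$. By Lemma \ref{lem:split}, the equations
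\begin{align*}
U_kv=\alpha v+x_k^{-1}\gamma v,\qquad
U_kx_kv+(a+b)t^mv=\beta v+x_k^{-1}\delta v\qquad(v\in\cP_k)
\end{align*}
define operators $\alpha,\beta,\gamma,\delta$ on $\cP_k$. They commute with $H_{k-1}$ and \emph{do not depend on $c$ or $d$}.

Acting on $1$ and $x_n$, one checks that $(x_nT_n)^2+(a+b)x_nT_n=t_n$. By \eqref{x1}, $x_kU_k$ is conjugate to $t^mx_nT_n$. Hence the operator $U^\vee=t_nt^{2m}U_k^{-1}$ equals $x_kU_kx_k+(a+b)t^mx_k$, and for $v\in\cP_k$,
\begin{align}
\label{Uvee}
U^\vee v=\delta v+x_k\beta v,\qquad U^\vee x_k^{-1}v\in x_k\alpha v+\cP_k.
\end{align}
In this notation
\begin{align*}
t^{1-k}Y_k^*=A^{-1}T_0AU_k,\qquad t^{1-k}\kappa/Y_k^*=U^\vee A^{-1}(t_0T_0^{-1})A.
\end{align*}

\emph{Step 4: the action on $h$.} For $v\in\cP_k$, equations \eqref{x1}, \eqref{T0} and \eqref{Uvee} give
\begin{align*}
t^{1-k}Y_k^*v&=t_0\alpha v+q^{-1}t^{k-1}A^{-1}(x_1-c-d)B^{-1}\gamma v\\
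&=\left(t_0\alpha-q^{-1}(c+d)L^{-1}\gamma\right)v+q^{-1}L^{-1}x_kL^{-1}\gamma v,\\
t^{1-k}(\kappa/Y_k^*)v&=\delta v+x_k\beta v.
\end{align*}
Take traces and put $\rho=\beta+q^{-1}L^{-1}\gamma$. By \eqref{trace}, the terms containing $x_k$ combine into $\Tr^-(x_k\rho)$, which equals $\sum_ix_iA_i\rho A_i^{-1}$ by \eqref{x1}. Thus
\begin{align}
\label{bottom}
t^{1-k}Z_kh=\left[\Tr^-(\delta)-q^{-1}\Tr^+\big((c+d)L^{-1}\gamma+cd\,\alpha\big)\right]h+\sum_{i=1}^kx_iA_i\rho A_i^{-1}h.
\end{align}
The left side lies in $\cP_k$, so the last sum vanishes term by term, by Lemma \ref{lem:split}. Its term $i=k$ shows that
\begin{align}
\label{rho}
\beta=-q^{-1}L^{-1}\gamma\quad\text{on }\cU_k.
\end{align}

\emph{Step 5: the action on $x_{[k]}h$.} Let $v\in\cP_k$. Then $U_kx_{[k]}v\in x_{[k-1]}(x_k^{-1}\delta v+\cP_k)$. By \eqref{x1} and \eqref{x2},
\begin{align*}
AU_kx_{[k]}v\ \in\ t^{k-1}x_1^{-1}x_2\cdots x_kB^{-1}\delta v+\sum_{S\subseteq\{2,\dots,k\}}x_S\cP_k.
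\end{align*}
We apply $A^{-1}T_0$, using \eqref{T0}, to get the first of the following congruences modulo $\cL$. The second comes from \eqref{T0top}, applied to $Av$, and \eqref{Uvee}:
\begin{align*}
t^{1-k}Y_k^*x_{[k]}v\equiv q^{-1}x_{[k]}L^{-1}\delta v,\qquad
t^{1-k}(\kappa/Y_k^*)x_{[k]}v\equiv x_{[k]}\big((c+d)\beta-cd\,\alpha\big)Lv.
\end{align*}
Taking traces and using \eqref{trace} and \eqref{rho}, we obtain
\begin{align*}
qt^{1-k}Z_kx_{[k]}h\equiv x_{[k]}\left[\Tr^-(\delta)-\Tr^+\big((c+d)L^{-1}\gamma+q\,cd\,\alpha\big)\right]h.
\end{align*}
The bracket is the one in \eqref{bottom} with $(c,d)$ replaced by $(qc,qd)$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sum}}

Let $k=\ell(\lambda)$ and $\mu=\lambda^{(1)}$. By Lemmas \ref{lem:split} and \ref{lem:factor},
\begin{align}
\label{G}
G_\lambda:=\cE_k(-t_0)F_\lambda=R_\lambda^{(k)}(cd/q)F_\lambda=\phi_kh,
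\end{align}
where $h\in\cP_k$ is the coefficient of $x_{[k]}$ in $F_\lambda$. The function $G_\lambda$ is invariant under the stabilizer of $\lambda$, because $\cE_k(-t_0)$ commutes with every $T_j$ other than $T_k$. In particular $h$ is $W^{(k)}$-invariant. If $k<n$, write $h=h'+x_{k+1}h''$ with $h',h''\in\cP_{k+1}$. Then $\phi_{k+1}h''=\cE_{k+1}(-t_0)F_\lambda$, which vanishes by Lemma \ref{lem:factor}. So $h\in\cU_k$, and Lemma \ref{lem:column} shows that $h\in\wt V_\mu$.

By Lemma \ref{lem:factor} we have $x_{[k]}\overline h=\overline{G_\lambda}=f_\lambda$, so \eqref{typeA} gives $\overline h=\sum_\nu C(\lambda,\nu)f_\nu$. By the same lemma, $R_\mu^{(n)}(1)\wt F_\mu$ is a multiple of $\wt\cE_n(1)\wt F_\mu$. It therefore lies in $\wt V_\mu\cap\cP_n$, and its part of highest degree is $f_\mu$. Lemma \ref{lem:unique} now identifies $h$, and \eqref{G} becomes the recursion
\begin{align}
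\label{rec}
R_\lambda^{(k)}(cd/q)F_\lambda=\phi_k(c,d)\sum_{\sigma\in S_\mu}C(\lambda,\sigma\mu)\,T_\sigma R_\mu^{(n)}(1)\wt F_\mu.
\end{align}
The right side is $W^{(k)}$-invariant, so \eqref{inverse} applies to it. Iterating \eqref{rec} down to $F_0=1$ gives $h=h_\lambda$ and proves \eqref{mainF}.

For \eqref{main}, put $\Sigma=\sum_{w\in W}T_w$. Then $\Sigma T_j=t_j\Sigma$ for $j\geq1$, so $\Sigma N_j^{(k)}=t_nt^{2(n-k)}\Sigma$. Since $j\mapsto j^*$ permutes rows of equal length, it follows that $\Sigma G_\lambda=\Delta_\lambda\Sigma F_\lambda$. Both $G_\lambda$ and $F_\lambda$ are invariant under the stabilizer of $\lambda$. Cancelling its Poincar\'e polynomial leaves
\begin{align}
\label{sym}
\sum_{w\in W_\lambda}T_wG_\lambda=\Delta_\lambda K_\lambda,
\end{align}
which is \eqref{main}. \qed

\subsection{Proof of Theorem \ref{thm:raise}}

The main task is to show that $h=\prod_{i\leq k}g(\wt Y_i)\wt K_\lambda$ lies in $\cU_k$. This involves only the shifted parameters, so we drop the tildes while proving it. Put $m=n-k$ and
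\begin{align*}
y_0=t_0t_nt^{2n-k-2},\qquad\theta_j=t_0t^{k-1}\upsilon_j,\qquad\text{so that}\qquad
g(y)=\left(1-\frac y{y_0}\right)\left(1-\frac{\kappa}{\theta_2y}\right)\left(1-\frac{\kappa}{\theta_3y}\right),
\end{align*}
with $\upsilon_j$ as in \eqref{roots}. By (K1), $h$ is invariant under $S_k$ and $W^{(k)}$.

By (K2), if $m>0$ and the $m$th zero of $\nu\in W\lambda$, counted from the right, is in position $i$, then $y_i(\nu)=y_0$. Hence $v=\prod_{i<k}g(Y_i)K_\lambda$ is a combination of $E_\nu$ with at most one non-zero entry among $\nu_k,\dots,\nu_n$. Split $v$ into components according to $\eta=(\nu_1,\dots,\nu_{k-1})$. By (K1) and (K3), each component $v_\eta$ is invariant under $s_k,\dots,s_n$. Let
\begin{align*}
T=BT_0B^{-1}=t^{1-k}U_k^{-1}Y_k.
\end{align*}
We claim that $(T-t_0)g(Y_k)v_\eta=0$.

If the last $m+1$ entries are all zero, then $Y_k$ acts on $v_\eta$ by $\theta_1$ and $U_k$ by $\upsilon_1$, so $T$ acts by $t_0$ and the claim holds. Otherwise these entries form a signed permutation of $(p,0^m)$ with $p>0$. Assume $v_\eta\neq0$, and let $M$ be the space of $W^{(k)}$-invariant vectors in the span of the corresponding $E_\nu$. It is stable under $U_k$ and $Y_k$, and so under $T$.

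Suppose $m>0$. By (K3), $M$ has a basis consisting of $E_{(\eta,p,0^m)}$, $E_{(\eta,-p,0^m)}$ and the part of $v_\eta$ with $\nu_k=0$. On these vectors $Y_k$ has distinct eigenvalues $\zeta$, $\kappa/\zeta$ and $y_0$. Now write $Y_k=X\cdot T/t_0$ with $X=t_0t^{k-1}U_k$. The eigenvalues of $X$ are among the $\theta_j$, and those of $T/t_0$ are $1$ and $-1/t_0$. Compare the powers of $t_0$, $t_n$ and $t$ in
\begin{align*}
\det X\,\det(T/t_0)=\kappa y_0=-\theta_1\theta_2\theta_3/t_0.
\end{align*}
This shows that $X$ has eigenvalues $\theta_1,\theta_2,\theta_3$ and that $T-t_0$ has rank one on $M$. Let $l$ be a linear form on $M$ with the same kernel as $T-t_0$. Then $Y_k-X$ has rank one and vanishes on $\ker l$, and $Xv_\eta=\theta_1v_\eta$. The determinant formula for a rank one perturbation gives
\begin{align}
\label{resolvent}
l\big((y-Y_k)^{-1}v_\eta\big)=\frac{l(v_\eta)}{y-\theta_1}\,\frac{\det(y-X)}{\det(y-Y_k)}
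=l(v_\eta)\frac{(y-\theta_2)(y-\theta_3)}{(y-\zeta)(y-\kappa/\zeta)(y-y_0)}.
\end{align}
If $m=0$, the same argument applies with $\dim M=2$ and eigenvalues $\theta_1,\theta_2$ for $X$. Then \eqref{resolvent} still holds, because $\theta_3=y_0$.

The number $l(g(Y_k)v_\eta)$ is the sum of the residues of $g(y)$ times \eqref{resolvent} at the eigenvalues of $Y_k$. There is no pole at $y_0$. The function $g(y)(y-\theta_2)(y-\theta_3)/(y-y_0)$ is invariant under $y\mapsto\kappa/y$, so the residues at $\zeta$ and $\kappa/\zeta$ cancel. This proves the claim.

We conclude that $\partial B^{-1}h=0$. Since $h$ is $S_k$-invariant, $h\in\cP_k$. If $k<n$, then $h$ involves only $E_\nu$ with $\nu_{k+1}=\dots=\nu_n=0$, so $Y_{k+1}h=y_0h$. As $h$ is $W^{(k)}$-invariant, this says that $\partial T_1^{-1}\cdots T_k^{-1}h=0$. By \eqref{test} we get $h\in\cP_{k+1}$, and so $h\in\cU_k$.

We now restore the tildes. By Lemma \ref{lem:column}, $\phi_kh\in V_{\lambda+\omega}$. By (K2), the coefficient of $x^\lambda$ in $h$ is $\Gamma=\prod_{i\leq k}g(\wt y_i(\lambda))$. The polynomial $x_{[k]}\overline h\in V^A_{\lambda+\omega}$ is $S_k$-invariant and divisible by $x_{[k]}$, so
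\begin{align}
\label{toph}
x_{[k]}\overline h=\Gamma\sum_{\sigma\in S_{\lambda+\omega}\cap S_k}T_\sigma f_{\lambda+\omega}.
\end{align}
The function $\Gamma\sum_\sigma T_\sigma G_{\lambda+\omega}/\phi_k$ also lies in $\wt V_\lambda\cap\cP_n$, and it has the same part of highest degree as $h$. By Lemma \ref{lem:unique} it equals $h$. Therefore
\begin{align*}
\mathcal B_k\wt K_\lambda=\Gamma\sum_{w\in W_\omega}\ \sum_{\sigma\in S_{\lambda+\omega}\cap S_k}T_wT_\sigma G_{\lambda+\omega}
=\Gamma\sum_{w\in W_{\lambda+\omega}}T_wG_{\lambda+\omega},
\end{align*}
and \eqref{sym} completes the proof. \qed

\section{Specializations}

\subsection{Macdonald polynomials}

By Lemmas \ref{lem:top} and \ref{lem:factor}, the operators $R$ in \eqref{rec} do not change the terms of highest degree, and $\phi_k$ contributes $x_1\cdots x_k$. The part of highest degree of Theorem \ref{thm:sum} is therefore the formula of \cite{dGW}.

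De Gier and Wheeler asked how their formula is related to the operators of Kirillov and Noumi. Equation \eqref{toph} gives an answer. In highest degree, the first factor of $g(\wt Y_i)$ becomes $1-t^{k+1-n}Y_i^A$. The product of these factors removes from $P_\lambda$ every non-symmetric Macdonald polynomial whose last $n-k$ indices are not all zero. On what remains, the other factors of $\prod_ig(\wt Y_i)$ act as a non-zero scalar. Cancelling it and using \eqref{typeA}, we find for $\ell(\lambda)\leq k$ that
\begin{align*}
\prod_{i=1}^k\left(1-t^{k+1-n}Y_i^A\right)P_\lambda
=\prod_{i=1}^k\left(1-q^{\lambda_i}t^{k+1-i}\right)
\sum_{\sigma\in S_{\lambda+\omega}\cap S_k}T_\sigma\sum_{\nu\in S_n\lambda}C(\lambda+\omega,\nu)f_\nu.
\end{align*}
Applying $\sum_{\sigma\in S_\omega}T_\sigma\circ x_{[k]}$ to both sides gives $\prod_{i\leq k}(1-q^{\lambda_i}t^{k+1-i})P_{\lambda+\omega}$. This is exactly the action of the raising operator in \cite[Theorem 3.1]{KN}. So one sum of \cite{dGW}, symmetrized in the first $k$ variables, is the expansion of the Cherednik factors of a raising operator in the basis $f_\nu$.

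\subsection{Hall--Littlewood polynomials of type $BC$}

At $q=0$ the coefficient \eqref{coeff} vanishes unless $\nu=\lambda^{(1)}$, when it equals $1$. Every $\Theta_i$ becomes the identity, and $\phi_{\ell_i}(q^ic,q^id)$ becomes $x_1\cdots x_{\ell_i}$ for $i\geq1$. With $\ell=\ell(\lambda)$, equation \eqref{main} reduces to
\begin{align*}
K_\lambda\big|_{q=0}=\prod_{j:\lambda_j=1}\frac1{1-abcd\,t^{2n-\ell-j}}
\sum_{w\in W_\lambda}T_w\circ\prod_{j=1}^\ell x_j^{\lambda_j}(1-c/x_j)(1-d/x_j).
\end{align*}
This is a Hecke algebra counterpart of the sum over $W$ found by Venkateswaran \cite{Venk}.

\subsection{The open boundary ASEP}

At $q=1$ and $x_1=\dots=x_n=1$, the $F_\mu$ are the unnormalized stationary weights of the multi-species ASEP with open boundaries \cite{CGdGW}. No denominator in \eqref{coeff} or \eqref{inverse} vanishes identically at $q=1$. So \eqref{mainF} gives these weights for any number of species and generic values of all four boundary rates.

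The recursion can also be written as a transfer matrix. For $1\leq j\leq n$ and $P,F\in\cR$ we have
\begin{align*}
T_j(PF)=(s_jP)\,T_jF+(T_jP-t_js_jP)F.
\end{align*}
It follows from \eqref{rec} that, for all $\mu\in W\lambda$,
\begin{align*}
F_\mu(x;a,b,c,d)=\sum_{\nu\in W\lambda^{(1)}}\mathcal M_{\mu,\nu}(x)\,F_\nu(x;a,b,qc,qd),
\end{align*}
where $\mathcal M_{\mu,\nu}$ is a combination of monomials $x^\epsilon$ with $\epsilon\in\{0,\pm1\}^n$ having at most $\ell(\lambda)$ non-zero entries. This is the shape that one row of a multiline queue would have. Our expression for $\mathcal M_{\mu,\nu}$ is not manifestly positive, and we do not obtain a queueing model extending \cite{MVP}.

\appendix

\section{Explicit examples}

\subsection{One variable example}

For $n=1$ each sum in \eqref{h} has a single term, and $U_1=N_1^{(1)}=T_1$ is the boundary generator. The monic Askey--Wilson polynomial of degree $r$ is
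\begin{align*}
K_{(r)}=\frac{1+T_1}{1-abcd\,q^{r-1}}\circ\frac{(x-c)(x-d)}x\circ
\prod_{i=1}^{r-1}\left(\frac{1+q^{r-i}T_1}{1+cd\,q^{r+i-1}T_1}\circ\frac{(x-q^ic)(x-q^id)}x\circ\right)1.
\end{align*}

\subsection{Two variable example}

Let $n=2$, and write $\varepsilon_1,\dots,\varepsilon_4$ for the elementary symmetric functions of $a,b,c,d$. We have $U_1=T_1T_2T_1$, with $U_11=-abt^2$ and $U_1x_1=x_1^{-1}-t(a+b)$. For $\lambda=(1,0)$, equation \eqref{mainF} gives
\begin{align*}
F_{(1,0)}=(1+cd\,U_1)^{-1}\phi(x_1)=x_1+\frac{t\,cd(a+b)-c-d}{1-t^2\varepsilon_4}.
\end{align*}
For $\lambda=(2,0)$ there is one inner sum. We first compute
\begin{align*}
\Theta_1\circ\phi_1(qc,qd)=\left(1+qt\,T_1^{-1}T_2T_1\right)\wt F_{(1,0)}
=x_1+\frac q{x_1}+\frac{q(1-t)}{x_2}-q\,\frac{\varepsilon_1-qt\varepsilon_3}{1-q^2t^2\varepsilon_4}.
\end{align*}
The two coefficients in the sum are $1$ and $q(1-t)/(1-qt)$, so
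\begin{align*}
h_{(2,0)}&=\left(1+\frac{q(1-t)}{1-qt}T_1\right)\circ\Theta_1\circ\phi_1(qc,qd)\\
&=x_1+\frac q{x_1}+\frac{q(1-t)}{1-qt}\left(x_2+\frac1{x_2}\right)
-q\,\frac{1-qt^2}{1-qt}\,\frac{\varepsilon_1-qt\varepsilon_3}{1-q^2t^2\varepsilon_4}.
\end{align*}
This is invariant under $s_0$ and $s_2$, as the proof predicts. Finally,
\begin{align*}
K_{(2,0)}=\frac{1+T_1+T_2T_1+T_1T_2T_1}{1-qt^2\varepsilon_4}\circ\phi(x_1)h_{(2,0)},
\qquad
F_{(2,0)}=(1+q\,cd\,U_1)^{-1}\circ\phi(x_1)h_{(2,0)}.
\end{align*}

\end{document}
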